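# Quantum automorphism groups of circulant and Paley graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bichon presented the quantum automorphism group of a finite graph by generators and relations, and showed that its spectrum is the ordinary automorphism group. We give a criterion modulo one prime, valid for every graph, for these two groups to be equal. We determine exactly which circulant graphs have quantum symmetry, both in Bichon's sense and in Banica's. This answers the question of Banica, Bichon and Chenevier on vertex-transitive graphs of prime order. We also show that no Paley graph has quantum symmetry.

## 1. Introduction

Graphs are finite and may be directed. A *magic unitary* on a finite set $V$ is a matrix $u=(u_{xy})_{x,y\in V}$ of projections in a unital C\*-algebra whose rows and columns sum to $1$. For a graph $X$ with adjacency matrix $D$, define:

- $A^+(X)$, the universal C\*-algebra of a magic unitary with $Du=uD$ (Banica [1]);
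- $A(X)$, its quotient in which the entries of row $x$ commute with those of row $x'$ for every arc $(x,x')$.

The second algebra is Bichon's. His relations (3.1)–(3.3) are the ones just listed, and his (3.4) follows from them. His main theorem [4, Theorem 3.2] says that $A(X)$ is the quantum automorphism group of $X$ and has spectrum $\operatorname{Aut}X$. Thus there are surjections
$$A^+(X)\to A(X)\to C(\operatorname{Aut}X).$$
The theorem does not say when they are isomorphisms. Bichon treats four examples, all circulant: empty graphs, complete graphs, directed cycles, and two disjoint edges. One says that $X$ has *no quantum symmetry* if $A^+(X)$ is commutative.

### Previous results

For general graphs, quantum symmetry is undecidable (van Dobben de Bruyn and Slofstra [7]). For circulant and Paley graphs the following was known.

- Vertex-transitive graphs on at most 13 vertices were settled in [2, 5, 15].
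- Let $X$ be a circulant of prime order $p$, neither complete nor empty, whose multiplier group has order $k$. Banica, Bichon and Chenevier [3] showed that $X$ has no quantum symmetry if $p>6^{\varphi(k)}$. Chassaniol [5] treated $k\le8$.
- The best result is Marashdeh's [13]. It covers $p>(k-1)(k-2)+2$, all $k\le10$, and, by computer, all $p\le250$. The general prime case is conjectured there.
- Paley graphs were settled for order 9 and for prime orders up to 241 [2, 5, 13, 17].

Call two nontrivial automorphisms a *disjoint pair* if their supports are disjoint. Call them a *separated pair* if, in addition, no arc joins the two supports. A disjoint pair makes $A^+(X)$ noncommutative (Schmidt [16]), and a separated pair does the same for $A(X)$ (compare [9]). The converse of Schmidt's criterion fails in general [6].

### New results

Let $u\otimes u$ be the matrix with entries $u_{xy}u_{x'y'}$. The *flip* is the permutation matrix of $(x,x')\mapsto(x',x)$.

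**Theorem 1.** Let $u$ be a magic unitary and $p$ a prime. If $u\otimes u$ commutes with an integer matrix congruent to the flip modulo $p$, then the entries of $u$ commute.

The flip itself commutes with $u\otimes u$ when the entries commute. So, for every graph, $A(X)=C(\operatorname{Aut}X)$ if and only if such a matrix exists for some prime. The same holds for $A^+(X)$.

Let $X=\operatorname{Cay}(\mathbb Z_n,S)$, with arcs $(x,x+s)$ for $s\in S$. Call $X$ a *generalized wreath* if there are subgroups $0\ne L\le U\ne\mathbb Z_n$ such that $S\setminus U$ is a union of $L$-cosets.

**Theorem 2.** Let $X=\operatorname{Cay}(\mathbb Z_n,S)$, with $n$ and $S$ arbitrary.

(a) $A(X)=C(\operatorname{Aut}X)$ if and only if $X$ has no separated pair. Otherwise $A(X)$ is infinite-dimensional.

(b) $A^+(X)=C(\operatorname{Aut}X)$ if and only if $X$ has no disjoint pair. Otherwise $A^+(X)$ is infinite-dimensional.

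(c) If $X$ is not a generalized wreath, then $n=m_0m_1\cdots m_l$ with pairwise coprime factors and $m_1,\dots,m_l\ge4$, and the quantum group $A^+(X)$ is
$$(\mathbb Z_{m_0}\rtimes K)\times S^+_{m_1}\times\dots\times S^+_{m_l}$$
for some $K\le\mathbb Z_{m_0}^\times$, acting coordinatewise. Here $S_m^+$ is Wang's quantum permutation group [18].

A vertex-transitive graph of prime order is circulant and is not a generalized wreath. So (c) gives the following quantum form of Burnside's theorem, which answers the question of [3] and proves the conjecture of [13].

**Corollary 3.** A vertex-transitive graph of prime order has no quantum symmetry unless, ignoring loops, it is complete or empty.

**Theorem 4.** For every odd prime power $q$, the Paley graph or Paley tournament on $\mathbb F_q$ has no quantum symmetry.

For generalized wreaths we decide commutativity, but we do not give a closed formula for the quantum group.

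The main external input is the Leung–Man classification of Schur rings [10]. The calculus in Section 2 is standard [1, 12]. Evaluating invariants at two base points, and assembling the flip from ternary invariants, come from Chassaniol [5] and Marashdeh [13]. The new step is to construct these invariants by polynomial algebra in characteristic $p$, in the spirit of the polynomial proofs of Burnside's theorem such as [14].

## 2. Invariant functions

Let $u$ be a magic unitary on $V$. Distinct entries in a row or column are orthogonal. For scalar matrices $B,B'$,
$$Bu=uB'\iff (B_{xx'}-B'_{yy'})\,u_{xy}u_{x'y'}=0\ \text{ for all }x,x',y,y'.\tag{1}$$
For "⇒", multiply the $(x,y')$ entry by $u_{xy}$ on the left and $u_{x'y'}$ on the right. For "⇐", sum over $x'$ and $y$.

Call $F:V^k\to\mathbb R$ *invariant* if
$$\sum_{y\in V^k}u_{x_1y_1}\cdots u_{x_ky_k}F(y)=F(x)\quad\text{for all }x\in V^k.\tag{2}$$
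Constants are invariant. A binary function is invariant exactly when, as a matrix, it commutes with $u$. Directly from (2), invariance is preserved by:

- linear combinations and tensor products;
- summing over a variable;
- setting two neighbouring variables equal;
- duplicating a variable, $F(\dots,x,\dots)\mapsto\delta_{xx'}F(\dots,x,\dots)$, with $x'$ placed next to $x$;
- reversing the order of the variables (take adjoints);
- rotating the variables (multiply by $u_{x_1w}$ on the left and $u_{zw}$ on the right, and sum over $x_1,w$).

So a ternary invariant stays invariant when its variables are permuted. It also stays invariant when multiplied by a binary invariant of any two of its variables, or convolved in one variable with a binary invariant.

If $F,G,H$ are ternary invariants, then so is
$$(x,y,z)\mapsto\sum_wF(x,y,w)\,G(y,z,w)\,H(z,x,w).\tag{3}$$
Indeed, tensor $F$ and $G$ in the order $(w,x,y,y,z,w)$. Identifying cyclic neighbours gives an invariant in $(x,y,z,w)$. Tensor this with $H$ in the order $(w,z,x)$. Identify the two $w$'s and sum over $w$, then identify the $z$'s and the $x$'s.

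For $k=3$, multiplying (2) on the right by $u_{x_3w}$ and summing over $x_3$ gives
$$\sum_{y_1,y_2}F(y_1,y_2,w)\,u_{x_1y_1}u_{x_2y_2}=\sum_{z}F(x_1,x_2,z)\,u_{zw}.\tag{4}$$
For $k=4$, the same step applied twice shows that the matrix $R_{(x_1,x_2),(y_1,y_2)}=F(x_1,x_2,y_2,y_1)$ commutes with $u\otimes u$.

Call a function $V^k\to\mathbb F_p$ *liftable* if it is the reduction of an integer-valued invariant. All the operations above preserve liftability. If $u$ is the generating matrix of $A^+(X)$, every invariant is fixed by $\operatorname{Aut}X$.

## 3. Reduction modulo a prime

**Proof of Theorem 1.** Let $H_k$ be the $\mathbb Z_{(p)}$-span of the products of at most $k$ entries of $u$. Write the given matrix as $\Sigma+pR'$, where $\Sigma$ is the flip. The entries of $[\Sigma,u\otimes u]$ are exactly the commutators of entries of $u$. So all these commutators lie in $pH_2$.

Exchanging two adjacent factors in a product of length $k$ therefore changes it by an element of $pH_k$. If $k>|V|^2$, some factor is repeated. Bringing its two occurrences together and using idempotence gives $H_k=H_{k-1}+pH_k$. By Nakayama's lemma, $H_k=H_{k-1}$. Thus the ring $H=\bigcup H_k$ is a finitely generated $\mathbb Z_{(p)}$-module, and $\bigcap_jp^jH=0$.

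For an entry $e$ of $u$, the Leibniz rule gives $[e,H]\subseteq pH$. Since $e^2=e$, we have $(\operatorname{ad}e)^3=\operatorname{ad}e$. Hence $[e,H]\subseteq p^jH$ for all $j$, so $[e,H]=0$. ∎

Call $\Lambda\subseteq V^3$ *Latin* if any values of any two coordinates extend to exactly one triple of $\Lambda$.

**Corollary 5.** If the indicator of a Latin set is liftable, then the entries of $u$ commute.

*Proof.* For a ternary invariant $F$, the matrices $\delta_{x_1y_1}F(x_1,x_2,y_2)$ and $\delta_{x_2y_2}F(x_1,x_2,y_1)$ commute with $u\otimes u$, by Section 2. Take for $F$ a lift of the indicator, with its variables suitably permuted. We obtain integer matrices that reduce modulo $p$ to the permutations
$$(x,y)\mapsto(x,z),\qquad(x,z)\mapsto(y,z),\qquad(y,z)\mapsto(y,x),$$
where $(x,y,z)$ ranges over $\Lambda$. Their composite is the flip, so Theorem 1 applies. ∎

## 4. Paley graphs: proof of Theorem 4

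Let $q=p^f$ and $h=(p-1)/2$. Let $\chi$ be the quadratic character of $\mathbb F_q$, with $\chi(0)=0$, and let $N:\mathbb F_q\to\mathbb F_p$ be the norm. Modulo $p$ we have $\chi(t)=N(t^h)$.

Let $u$ be the generating matrix of $A^+(X)$. It is the universal magic unitary commuting with the matrix $\chi(y-x)$.

For $g=\sum g_jw^j\in\mathbb F_q[w]$ of degree at most $2p-2$, the usual Hasse invariant computation gives
$$\sum_{w\in\mathbb F_q}N(g(w))=-N(g_{p-1})-N(g_{2p-2}).\tag{5}$$
To check this, expand $\prod_{i<f}\sum_jg_j^{p^i}w^{jp^i}$. Only exponents that are positive multiples of $q-1$ contribute, each with sign $-1$. An exponent $\sum j_ip^i$ is at most $2(q-1)$, with equality only if all $j_i=2p-2$. It equals $q-1$ only if all $j_i=p-1$, as one sees by reducing modulo $p$ repeatedly.

**Lemma 6.** Let $\Phi:\mathbb F_q^3\to\mathbb F_p$ satisfy
$$\Phi(ax+b,ay+b,az+b)=\chi(a)^\varepsilon\,\Phi(x,y,z)\qquad(a\neq0)$$
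for a fixed $\varepsilon\in\{0,1\}$. Suppose that $\Phi(x_0,y_0,\cdot)=F(x_0,y_0,\cdot)$ for some liftable $F$ and some $x_0\ne y_0$. Then $\Phi$ is liftable.

*Proof.* Both functions are fixed by the affine maps with $a$ a square. So they agree on the set $E$ of triples with $\chi(y-x)=\chi(y_0-x_0)$, and $\Phi1_E$ is liftable.

For a nonsquare $\nu$, the matrix $(u_{\nu x,\nu y})$ satisfies the defining relations of $u$. So multiplying all variables by a nonsquare preserves liftability. This handles the triples with the opposite value of $\chi(y-x)$.

Finally, $\Phi(x,x,z)$ depends only on $\chi(z-x)$, so $\delta_{xy}\Phi$ is liftable. ∎

Given a base pair $(x_0,y_0)$, call $g\in\mathbb F_p[z]$ *good* if there is a liftable $F$ with $F(x_0,y_0,z)=N(g(z))$ for all $z\in\mathbb F_q$. We write $[w^j]$ for the coefficient of $w^j$.

**Step 1. For each $c\in\mathbb F_p$, the function $\chi(z-(1-c)x-cy)$ is liftable.**

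Use the base pair $(0,1)$. On polynomials of degree at most $h$ define, for $i=0,1$,
$$(T_ig)(z)=[w^{p-1}]\;g(w)(w-i)^h(w-z)^h.$$
Since $3h<2p-2$, formula (5) gives
$$N(T_ig(z))=-\sum_wN(g(w))\,\chi(w-i)\,\chi(w-z).$$
So $T_0$ and $T_1$ preserve goodness. Put $\lambda_k=(-1)^k\binom hk\ne0$. Then
$$T_0z^k=\lambda_kz^k,\qquad T_1z^k=\lambda_kz^k-h\lambda_{k-1}z^{k-1}+\text{lower terms},$$
where the second term is absent for $k=0$. Both operators are invertible on a finite space, so the whole group $G$ they generate preserves goodness.

Let $\mathcal U$ be the full unitriangular group. Its abelianization is $\mathbb F_p^h$, given by the superdiagonal. The image of $G\cap\mathcal U$ there is a subspace. It contains $(-h,\dots,-h)$, the image of $T_0^{-1}T_1$.

This subspace is stable under conjugation by $T_0$, which scales coordinate $k$ by $\lambda_k/\lambda_{k-1}=1-(h+1)/k$. These $h$ scalars are distinct, so the subspace is all of $\mathbb F_p^h$. A subgroup of a nilpotent group that maps onto the abelianization is the whole group. Hence $G\supseteq\mathcal U$.

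The polynomial $z^h$ is good, and $\mathcal U$ maps it to every monic polynomial of degree $h$. So $(z-c)^h$ is good, and Lemma 6 completes the step.

**Step 2. The indicator of $x+y=2z$ is liftable.**

Use the base pair $(-1,1)$. On polynomials of degree at most $p-1$ define
$$(C_cg)(z)=[w^{p-1}]\;g(w)\big((w-z)^2-c^2\big)^h,\qquad(\Delta_ag)(z)=g(az),$$
and put $O_a=\Delta_aC_{1-a}$ for $a\in\mathbb F_p^\times$. If $F$ is liftable, then by (3) and Step 1 so is
$$\sum_wF(x,y,w)\,\chi\big(w-az-(1-a)y\big)\,\chi\big(w-az-(1-a)x\big).$$
If $F(-1,1,w)=N(g(w))$, then by (5) the value of this function at $(-1,1,z)$ is $-N(O_ag(z))$ plus a constant. So $O_a$ preserves goodness.

For $0\le j\le p-1$ we have $[w^{p-1}]\,g(w)(w-z)^{p-1-j}=g^{(j)}(z)/j!$. On monomials this is the congruence $\binom{p-1-j}{m-j}\equiv(-1)^{m-j}\binom mj$. Therefore, with $\partial=d/dz$,
$$C_c=\sum_{i=0}^h(-1)^i\binom hi\frac{(c\partial)^{2i}}{(2i)!}.$$
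It follows that the $C_c$ commute with one another, and that
$$C_c^p=1,\qquad C_{-c}=C_c,\qquad C_c\Delta_a=\Delta_aC_{ac}.$$

The $O_a$ thus generate a finite group, and this group preserves goodness. It contains $O_{-1}^2=C_2^2$, hence $C_2$ because $p$ is odd. So it contains $O_2C_2O_2^{-1}=C_1$.

Now $C_1z^{p-1}=(z^2-1)^h$ is good, as witnessed by $\chi(z-x)\chi(z-y)$. Applying $C_1^{-1}$ shows that $z^{p-1}$ is good. Since $1-N(z^{p-1})$ is the indicator of $z=0$, Lemma 6 completes the step.

The set $\{x+y=2z\}$ is Latin, so Corollary 5 proves Theorem 4. ∎

## 5. Cyclic groups of prime power order

For $T\subseteq\mathbb Z_n$, let $D_T$ be the matrix $1_T(y-x)$. For $K\le\mathbb Z_n^\times$, let $\operatorname{Cyc}(K)$ be the span of the $D_T$ with $T$ a $K$-orbit.

Call a magic unitary on $\mathbb Z_n$ *$K$-affine* if there are projections $q_g$, indexed by $g\in\mathbb Z_n\rtimes K$ and summing to $1$, such that $u_{xy}=\sum_{gx=y}q_g$. Its entries then commute. Put
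$$\Omega(p^a)=\{k\in\mathbb Z_{p^a}^\times:k\equiv1\bmod p^{a-1}\}.$$

**Proposition 7.** Let $n=p^a$ and $K\not\supseteq\Omega(n)$. Every magic unitary commuting with $D_K$ is $K$-affine.

*Proof.* We may take $u$ universal. If $K=1$, then $u$ is circulant and the claim is clear. Otherwise we are in one of two cases:

- $p$ is odd and $r=|K|$ divides $p-1$, with $r\le(p-1)/2$ if $a=1$;
- $p=2$, $a\ge3$ and $K=\{1,\kappa\}$, with $\kappa=-1$ or $\kappa=n/2-1$.

**Step 1. The matrix $u$ commutes with $\operatorname{Cyc}(K)$.** Let $\zeta=e^{2\pi i/n}$. The eigenvalues of $D_K$ are the sums $\sum_{k\in K}\zeta^{jk}$. The coefficients of an integer relation among the powers of $\zeta$ have period $n/p$. So if two distinct orbits give the same eigenvalue, both are stable under adding $n/p$.

For odd $p$ no orbit is stable, since $r<p$. For $p=2$ the only stable orbit is $\{n/4,3n/4\}$. Thus $D_K$ has $\dim\operatorname{Cyc}(K)$ distinct eigenvalues, and it generates $\operatorname{Cyc}(K)$.

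**Step 2. The case $p=2$.** We follow the Fourier argument for cycles in [1]. Put $Z(x)=\sum_y\zeta^yu_{xy}$, a unitary. By Step 1, $Z(x)=\zeta^x\alpha+\zeta^{\kappa x}\beta$ for some elements $\alpha,\beta$. Likewise $Z(x)^2=\sum_y\zeta^{2y}u_{xy}$ involves only the frequencies $2$ and $2\kappa$. Hence $\alpha\beta+\beta\alpha=0$.

Since $0$, $\kappa-1$ and $1-\kappa$ are distinct, unitarity gives
$$\alpha^*\beta=\alpha\beta^*=0,\qquad\alpha^*\alpha+\beta^*\beta=\alpha\alpha^*+\beta\beta^*=1.$$
Then $(\alpha\beta)^*\alpha\beta=-\beta^*\alpha^*\beta\alpha=0$, so $\alpha\beta=\beta\alpha=0$. It follows that $\alpha=\alpha\alpha\alpha^*=\alpha^*\alpha\alpha$, whence $\alpha^*\alpha=\alpha^*\alpha\alpha\alpha^*=\alpha\alpha^*$. Similarly $\beta$ is normal.

So $\alpha$ and $\beta$ generate a commutative C\*-algebra, which contains all $u_{xy}$. Each character kills $\alpha$ or $\beta$, and so comes from a map $x\mapsto x+c$ or $x\mapsto\kappa x+c$.

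**Step 3. For odd $p$, every function $\mathbb Z_n\to\mathbb F_p$ has the form $F(0,1,\cdot)$ with $F$ liftable.**

Let $M$ be the space of functions of this form. It contains the constants. It is stable under multiplication by $\phi(z)$ and by $\phi(z-1)$, for every $K$-invariant function $\phi$. It is also stable under
$$(Lf)(z)=\sum_{k\in K}f(z+k)-rf(z).$$

The functions $b_i(z)=\binom zi\bmod p$, for $0\le i<n$, form a basis of the functions $\mathbb Z_n\to\mathbb F_p$. Define the degree of a nonzero function as the largest index occurring in it. Write $\nabla f(z)=f(z+1)-f(z)$, so that $\nabla b_i=b_{i-1}$. Up to terms of lower degree,
$$b_i(kz)=k^ib_i(z),\qquad b_ib_j=\tbinom{i+j}ib_{i+j}\quad(i+j<n).$$
In particular, for $r\mid i$ the function $\phi_i(z)=\sum_{k\in K}b_i(kz)$ is $K$-invariant of degree $i$.

We have $L=\sum_{j\ge1}c_j\nabla^j$, where $c_j=\sum_{k\in K}\binom kj$. Modulo $p$, the group $K$ maps bijectively onto the $r$-th roots of unity. So $c_j=0$ for $j<r$, and $c_r=r/r!\neq0$. Thus $L$ lowers any degree that is at least $r$ by exactly $r$.

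Let $\mathcal D$ be the set of degrees occurring in $M$. It contains $n-1$, the degree of $\phi_{n-1}$. It is closed under subtracting $r$, as long as the result is nonnegative. So it suffices to show that $n-j\in\mathcal D$ implies $n-j-1\in\mathcal D$, for $1\le j<r$.

Put $i=r-1$ if $a=1$, and $i=(r-1)p$ if $a\ge2$. Then $r\mid i+1$ and $n-j-i-1\ge0$. For $a=1$ this inequality uses $2r<p$. Hence $M$ contains a function of degree $n-j-i-1$. Multiply it by $\phi_{i+1}(z)-\phi_{i+1}(z-1)$, which has degree $i$.

The product lies in $M$, and it has degree $n-j-1$ provided $\binom{n-j-1}{i}\not\equiv0 \pmod p$. For $a=1$ this is clear. For $a\ge2$, Lucas's theorem gives $\binom{n-j-1}i\equiv\binom{p-1}{r-1}\not\equiv0$. So every degree occurs in $M$, as required.

**Step 4. Conclusion for odd $p$.** Integer vectors that span modulo $p$ also span over $\mathbb Q$. So for each $c\in\mathbb Z_n$ there is an invariant $F$ with $F(0,1,z)=\delta_{zc}$.

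Let $\Gamma=\mathbb Z_n\rtimes K$. Multiplying $F$ by $1_K(y-x)$ gives the indicator of $\{(g0,g1,gc):g\in\Gamma\}$. By (4),
$$u_{cw}=\sum_{g\in\Gamma:\ gc=w}u_{0,g0}\,u_{1,g1}.\tag{6}$$

Fix $g$ and put $P=u_{0,g0}$, $Q=u_{1,g1}$, $R=u_{2,g2}$. An element of $\Gamma$ is determined by its values at any two of $0,1,2$. Take $c=2$ and $w=g2$ in (6). Multiplying by $P$ on the left gives $PR=PQ$, and multiplying by $Q$ on the right gives $RQ=PQ$.

Hence $PQ=PQR=RQR$ is self-adjoint, so $q_g=PQ$ is a projection. Summing (6) over $w$ shows that the $q_g$ sum to $1$. Then (6) says that $u$ is $K$-affine. ∎

## 6. Schur rings and Theorem 2(b), (c)

A *Schur ring* over $\mathbb Z_n$ is a matrix algebra $\mathcal A$, closed under transposition, spanned by the $D_T$ for $T$ in a partition of $\mathbb Z_n$ that has $\{0\}$ as a part. The parts are the *basic sets*, and their unions are the *$\mathcal A$-sets*. We use these standard facts [8, §§2–4]:

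- Sumsets of $\mathcal A$-sets are $\mathcal A$-sets.
- For an $\mathcal A$-set $T$, both $\langle T\rangle$ and $\operatorname{rad}T=\{g:g+T=T\}$ are $\mathcal A$-subgroups.
- For $\mathcal A$-subgroups $R\le Y$, the images of the basic sets inside $Y$ form a Schur ring over $Y/R$.

The *trivial* Schur ring $\mathcal T_n$ is spanned by the identity and the all-ones matrix. A Schur ring is a *wedge product* if there are $\mathcal A$-subgroups $0\ne L\le U\ne\mathbb Z_n$ such that every basic set outside $U$ is a union of $L$-cosets.

**Theorem (Leung–Man [10]).** Every Schur ring over $\mathbb Z_n$ is trivial, or equals some $\operatorname{Cyc}(K)$, or is a wedge product, or is a tensor product of Schur rings for a nontrivial decomposition $\mathbb Z_n=\mathbb Z_a\times\mathbb Z_b$.

Let $X=\operatorname{Cay}(\mathbb Z_n,S)$, and let $u$ be the generating matrix of $A^+(X)$ or $A(X)$. Scalar matrices commuting with $u$ are circulant. By (1), the algebra they form contains the transposes and the indicators of level sets of its members. So it is a Schur ring, the orbital algebra of [11]. We call it *the Schur ring of $u$*. It has $S$ as an $\mathcal A$-set.

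Suppose a magic unitary $u$ commutes with $D_W$ for a subgroup $W$. Then
$$u^W_{xy}:=\sum_{w\in W}u_{x,y+w}=\sum_{w\in W}u_{x+w,y}$$
depends only on the cosets of $x$ and $y$, and defines a magic unitary on $\mathbb Z_n/W$.

Suppose that $\mathbb Z_n=\prod\mathbb Z_{n_i}$ and that this applies to the kernel $W_i$ of each projection. Put $u^{(i)}=u^{W_i}$. The projections $u^{(i)}_{x_iy_i}$ are all sums of entries of the single row $x=(x_i)$. So entries of different $u^{(i)}$ commute, and
$$u_{xy}=\prod_iu^{(i)}_{x_iy_i}.\tag{7}$$

For $K\le\mathbb Z_m^\times$ and $p^b$ exactly dividing $m$, put $K_p=K\cap(\mathbb Z_{p^b}^\times\times1)$. Call $K$ *reduced* if $K_p\not\supseteq\Omega(p^b)$ whenever $p^b\ge4$.

**Lemma 8.** If $K$ is reduced, every magic unitary commuting with $\operatorname{Cyc}(K)$ is $K$-affine.

*Proof.* Factor $u$ over the Sylow subgroups by (7). A factor of size at most 3 has commuting entries [18], and every permutation of $\mathbb Z_2$ or $\mathbb Z_3$ is affine.

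Let $v$ be a factor of size $p^b\ge4$, and let $w$ be the product of the others. Write $D_K=\sum_cD_{cK_p}\otimes B_c$, with $c$ running over $\mathbb Z_{p^b}^\times/K_p$. The relation $D_Ku=uD_K$ reads
$$\sum_c(v^*D_{cK_p}v)\otimes B_c=\sum_cD_{cK_p}\otimes(wB_cw^*).$$
Taking the $(0,1)$ entry in the second tensor factor gives
$$v^*D_{K_p}v=\sum_cz_cD_{cK_p},\qquad z_c=(wB_cw^*)_{01}.$$
Each $z_c$ lies both in the algebra generated by the entries of $v$ and in the one generated by the entries of $w$. So it commutes with all entries of $u$.

In an irreducible representation of the algebra generated by these entries, the $z_c$ are scalars. Thus $D_{K_p}v=vB$ for the scalar matrix $B=\sum z_cD_{cK_p}$. By (1), $B$ has entries $0$ and $1$. Its row sums equal $|K_p|$, so $B=D_{cK_p}$ for a single unit $c$. Proposition 7 now applies to the matrix $(v_{x,cy})$.

Hence the entries of $u$ commute. Every character gives a permutation that is affine on each Sylow factor, and therefore affine. It preserves $D_K$, so its multiplier lies in $K$. ∎

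**Proposition 9.** If a Schur ring $\mathcal A$ over $\mathbb Z_n$ is not a wedge product, then
$$\mathcal A=\operatorname{Cyc}(K)\otimes\mathcal T_{m_1}\otimes\dots\otimes\mathcal T_{m_l},$$
with $K\le\mathbb Z_{m_0}^\times$ reduced and $m_1,\dots,m_l\ge4$. The magic unitaries commuting with $\mathcal A$ are exactly the products (7) of mutually commuting magic unitaries $u^{(0)},\dots,u^{(l)}$ in which $u^{(0)}$ is $K$-affine.

*Proof.* A tensor product with a wedge factor is a wedge product. A tensor product of rings $\operatorname{Cyc}(K)$ is again of that form, and so are $\mathcal T_2$ and $\mathcal T_3$. The Leung–Man theorem and induction therefore give the decomposition, apart from reducedness. Choose one with $m_0$ minimal.

Suppose $K_p\supseteq\Omega(p^b)$ with $p^b\ge4$. If $b\ge2$, then $\operatorname{Cyc}(K)$ is a wedge product, with $|L|=p$ and $U=p\mathbb Z_{m_0}$. If $b=1$, a further factor $\mathcal T_p$ splits off. Both are impossible, so $K$ is reduced. The last assertion follows from (7) and Lemma 8. ∎

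**Proof of Theorem 2(c).** The Schur ring of the generating matrix of $A^+(X)$ is not a wedge product, since $X$ is not a generalized wreath. So this matrix has the form described in Proposition 9. Conversely, every matrix of that form commutes with $D_S$. By universality,
$$A^+(X)\cong C(\mathbb Z_{m_0}\rtimes K)\otimes_{\max}C(S^+_{m_1})\otimes_{\max}\dots\otimes_{\max}C(S^+_{m_l}).$$
The isomorphism matches the fundamental representations. ∎

**Proof of Theorem 2(b), and of half of (a).** Let $\sigma,\tau$ be the permutation matrices of a disjoint pair. Let $e,f$ generate the universal C\*-algebra of two projections, which is noncommutative and infinite-dimensional. As in [16], the matrix
$$I+e(\sigma-I)+f(\tau-I)$$
is a magic unitary commuting with $D_S$. So this algebra is a quotient of $A^+(X)$. If the pair is separated, adjacent rows commute, and it is also a quotient of $A(X)$.

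Now suppose there is no disjoint pair. In a generalized wreath, translating a single $U$-coset by an element of $L$ is an automorphism, and two cosets give a disjoint pair. So (c) applies. A factor $S_{m_i}$ also contains a disjoint pair, so $l=0$ and $A^+(X)$ is commutative. ∎

## 7. Bichon's algebra: proof of Theorem 2(a)

Assume that $X$ has no separated pair. Let $u$ be the generating matrix of $A(X)$ and $\mathcal A$ its Schur ring. Put $C=S\cup(-S)\cup\{0\}$, an $\mathcal A$-set. Let $\mathcal B$ be the C\*-algebra of elements commuting with row $0$. It contains row $x$ for every $x\in C$.

For a character $\chi$ of $\mathbb Z_n$, put $\chi[x]=\sum_y\chi(y)u_{xy}$. This is a unitary, and it is multiplicative in $\chi$. For each prime $p\mid n$, fix a character $\chi_p$ whose order is the $p$-part of $n$. The elements $\chi_p[x]$, for $p\mid n$, generate row $x$.

Let $H_p$ be the largest $\mathcal A$-subgroup of order prime to $p$. Then $\chi_p[x]$ depends only on $x+H_p$.

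We prove, one prime at a time, that **$\chi_p[x]\in\mathcal B$ for all $x$**. Since $u_{xy}\mapsto u_{x+a,y}$ is an automorphism of $A(X)$, this makes every $\chi_p[x]$ central, and the theorem follows. We treat the primes in decreasing order, with one exception: if $6\mid n$ and $3\nmid|H_2|$, we treat $2$ before $3$.

Fix $p$ and write $H=H_p$. Let $P$ be the subgroup of order $p$, and $\bar P$ the smallest $\mathcal A$-subgroup containing it.

### Step 1. A subgroup $U$

Consider the basic sets $T\not\subseteq H$ that are not unions of $P$-cosets. They exist, because $\mathbb Z_n\setminus H$ is not such a union. For such a $T$, put $Y=\langle T\rangle$ and $R=\operatorname{rad}T$. Then $P\le Y$ and $R\le H$.

The image of $T$ generates $Y/R$ and has trivial radical. So the Schur ring over $Y/R$ is not a wedge product, and it decomposes as in Proposition 9. The prime $p$ divides exactly one $m_i$. The preimages of the other factors are $\mathcal A$-subgroups of order prime to $p$, so they lie in $H$. There are two types.

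- **Type I: $p\mid m_i$ with $i\ge1$.** Then $Y/(Y\cap H)\cong\mathbb Z_{m_i}$ carries the trivial Schur ring. Let $E\subseteq Y+H$ be an $\mathcal A$-set not contained in $H$. Considering $(E+H)\cap Y$ shows that $E$ meets every nonzero $H$-coset in $Y+H$. In particular, $Y+H=\bar P+H$.
- **Type II: $p\mid m_0$.** Every subgroup of $\mathbb Z_{m_0}$ is a union of $K$-orbits. So the prime-to-$p$ part of $Y$ lies in $H$, and $(Y+H)/H$ is a $p$-group.

All the subgroups $Y+H$ contain $\bar P+H$, and the $p$-subgroups of $\mathbb Z_n/H$ form a chain. So one of the subgroups $Y+H$ contains all the others. Call it $U$, and fix a basic set $T$ giving it.

Every basic set outside $U$ is a union of $P$-cosets. Since its radical is an $\mathcal A$-subgroup, it is a union of $\bar P$-cosets.

### Step 2. Two consequences of the hypothesis

Fix $t\in P\setminus\{0\}$.

**(i) $C$ meets every $U$-coset.** If $C$ missed $x+U$, then translation by $t$ on $U$ and translation by $t$ on $x+U$ would be a separated pair.

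**(ii) If $|U/H|\ge4$, then $C\cap U\not\subseteq H$.** Suppose $C\cap U\subseteq H$. For $y\in U$, let $\sigma_y$ add $t$ on $y+H$, subtract $t$ on $y+t+H$, and fix all other points. This is an automorphism of $X$. If $p\ge5$, then $\sigma_0,\sigma_{2t}$ is a separated pair. If $p\le3$, choose $y\in U\setminus(P+H)$; then $\sigma_0,\sigma_y$ is a separated pair.

If $T$ has type I, then $U=\bar P+H$, and (i) and (ii) give $C+H=\mathbb Z_n$. Since $\chi_p[x]$ depends only on $x+H$, we are done in this case. From now on, $T$ has type II.

### Step 3. Local multipliers

Fix a $U$-coset. By (i), choose $x\in C$ in it, with $x=0$ if the coset is $U$. We must show that $\chi_p[x+s]\in\mathcal B$ for all $s\in Y$.

Let $\rho$ run over representatives of $\mathbb Z_n/Y$, and put
$$v_{ss'}=\sum_\rho u_{x+s,\,\rho+s'}\qquad(s,s'\in Y).$$
This is a magic unitary, its column sums being $\sum_\rho u^Y_{x\rho}=1$. It commutes with the restriction of $\mathcal A$ to $Y$. So $v^R$ commutes with the Schur ring over $Y/R$. By Proposition 9, its factor on $\mathbb Z_{m_0}$ is $K$-affine, with projections $q_g$.

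Write $s\mapsto\bar s$ for the projection $Y\to\mathbb Z_{m_0}$. Let $\chi$ be a character whose restriction to $Y$ factors through this projection. Then
$$\chi[x+s]=\Big(\sum_\rho\chi(\rho)u^Y_{x\rho}\Big)\sum_g\chi(g\bar s)\,q_g.$$
The first factor is a unitary commuting with the entries of $v$. So the elements $\chi[x+s]$, for $s\in Y$, commute with one another, and
$$\chi[x]^*\chi[x+s]=\sum_{k\in K}\chi(k\bar s)\,e_k,\tag{8}$$
where $e_k$ is the sum of the $q_g$ with multiplier $k$.

The functions $f:K\to\mathbb C$ with $\sum f(k)e_k\in\mathcal B$ form a unital algebra. So they are exactly the functions constant on the classes of some equivalence relation $\sim$. Let $p^b$ be the $p$-part of $m_0$. By (8) for $\chi_p$, it suffices to prove
$$k\sim k'\ \Longrightarrow\ k\equiv k'\pmod{p^b}.\tag{9}$$

Every prime $\ell>p$ dividing $m_0$ has already been treated. Indeed, in the exceptional order with $p=2$, we have $3\nmid|U|$. Every character of $\ell$-power order is a power of $\chi_\ell$. So (8) shows that $k\sim k'$ forces $k$ and $k'$ to have the same $\ell$-component.

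The components of $k'/k$ at primes below $p$ have order prime to $p$. Suppose that $k\equiv k'$ modulo $p$, or modulo $4$ when $p=2$ and $b\ge3$. If the $p$-component of $k'/k$ were nontrivial, some power of $k'/k$ would generate $\Omega(p^b)\times1$, with $b\ge2$. This contradicts reducedness.

Thus (9) is automatic when $p=2$ and $b\le2$. Otherwise it suffices to prove that $k\sim k'$ implies $k\equiv k'$ modulo $p$ for odd $p$, and modulo $4$ for $p=2$.

### Step 4. The remaining cases

**Case A: $x=0$, and either $p=2$ or $|U/H|=3$.** We show directly that $\chi_p[s]\in\mathcal B$. We may take $s$ in the Sylow $p$-subgroup of $Y$.

By Step 3, $\chi_p[s]$ commutes with $\chi_p[0]$. It also commutes with the central elements $\chi_\ell[0]$ for the primes $\ell$ already treated. At most one prime $\ell$ is treated later:

- If $p=3$ and $\ell=2$, then $3$ divides $|H_2|$, so $s\in P\le H_2$.
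- If $p=2$ and $\ell=3$, then $3\nmid|U|$, so $s\in U\le H_3$.

In both cases $\chi_\ell[0]=\chi_\ell[s]$, which commutes with $\chi_p[s]$. So $\chi_p[s]\in\mathcal B$.

**Case B: $p$ is odd and Case A does not apply.** There is a point $y\in C\cap(x+U)$ with $y-x\notin H$. For $x\notin U$ take $y=x+t$, and for $x=0$ use (ii). Write $y-x\in s+H$ with $s\in Y$.

By (8), the function $k\mapsto\chi_p(k\bar s)$ is constant on $\sim$-classes. Since $\bar s$ has nonzero $p$-component, this function determines $k$ modulo $p$.

**Case C: $p=2$, $b\ge3$ and $x\notin U$.** The subgroup $W=P+H$ is an $\mathcal A$-subgroup, because $P+R$ is the preimage of a subgroup of the factor $\mathbb Z_{m_0}$. Let $E\subseteq C$ be the basic set containing $x$.

If $E\cap(x+U)\not\subseteq x+W$, the argument of Case B applies, with the 2-component of $\bar s$ of order at least 4. It determines $k$ modulo $4$.

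Otherwise $|E\cap(d+U)|=|E\cap(d+W)|$ for $d=x$. Both sides are independent of $d\in E$, being entries of $D_ED_U$ and $D_ED_W$. So each $U$-coset meets $E$ in at most one $W$-coset.

The character $\psi=\chi_2^2$ is trivial on $W$. Hence it agrees on $E$ with a function $\theta$ on $\mathbb Z_n/U$. By (1), $u_{sy}u_{x+s,y'}=0$ unless $y'-y\in E$. So for $s\in U$,
$$\psi[s]^*\psi[x+s]=\sum_{y,y'\in\mathbb Z_n/U}\theta(y'-y)\,u^U_{0y}\,u^U_{xy'}.$$
The right side does not depend on $s$. By Case A,
$$\psi[x+s]=\psi[s]\,\psi[0]^*\,\psi[x]\in\mathcal B.$$
Now (8) for $\psi$ determines $k$ modulo $2^{b-1}$, and hence modulo $4$.

This completes the proof of Theorem 2. ∎

## References

1. T. Banica, *Quantum automorphism groups of homogeneous graphs*, J. Funct. Anal. 224 (2005).
2. T. Banica, J. Bichon, *Quantum automorphism groups of vertex-transitive graphs of order ≤ 11*, J. Algebraic Combin. 26 (2007).
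3. T. Banica, J. Bichon, G. Chenevier, *Graphs having no quantum symmetry*, Ann. Inst. Fourier 57 (2007).
4. J. Bichon, *Quantum automorphism groups of finite graphs*, Proc. Amer. Math. Soc. 131 (2003).
5. A. Chassaniol, *Study of quantum symmetries for vertex-transitive graphs using intertwiner spaces*, arXiv:1904.00455.
6. J. van Dobben de Bruyn, D. E. Roberson, S. Schmidt, *Asymmetric graphs with quantum symmetry*, arXiv:2311.04889.
7. J. van Dobben de Bruyn, W. Slofstra, *An Adian–Rabin theorem for quantum automorphism groups of graphs*, arXiv:2610.40590.
8. S. Evdokimov, I. Ponomarenko, *Schurity of S-rings over a cyclic group and generalized wreath product of permutation groups*, arXiv:1012.5393.
9. U. Karmakar, A. Mandal, *Some results on Bichon's quantum automorphism group of graphs*, arXiv:2511.15334.
10. K. H. Leung, S. H. Man, *On Schur rings over cyclic groups*, Israel J. Math. 106 (1998); part II, J. Algebra 183 (1996).
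11. M. Lupini, L. Mančinska, D. E. Roberson, *Nonlocal games and quantum permutation groups*, J. Funct. Anal. 279 (2020).
12. L. Mančinska, D. E. Roberson, *Quantum isomorphism is equivalent to equality of homomorphism counts from planar graphs*, FOCS 2020.
13. M. F. Marashdeh, *Two-basepoint Terwilliger algebras and the quantum symmetry of prime-order circulants*, arXiv:2609.00462.
14. P. Müller, *Permutation groups of prime degree, a quick proof of Burnside's theorem*, Arch. Math. 85 (2005).
15. J. Schanz, *Quantum symmetries of vertex-transitive graphs on 12 vertices*, arXiv:2404.14976.
16. S. Schmidt, *Quantum automorphisms of folded cube graphs*, Ann. Inst. Fourier 70 (2020).
17. S. Schmidt, *On the quantum symmetry of distance-transitive graphs*, arXiv:1906.06537.
18. S. Wang, *Quantum symmetry groups of finite spaces*, Comm. Math. Phys. 195 (1998).
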